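\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title[Extendability of general $K3$ surfaces via one elliptic surface]
{Extendability of general $K3$ surfaces via one elliptic surface and
classification of non-prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem on the extendability of general $K3$
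surfaces that Bangere and Mukherjee obtain by degeneration to $K3$ carpets.
Every index $r$ and genus $g$ is treated on the same smooth surface,
$y^2=x^3-3x+2t^{12}$. There the problem becomes interpolation at the $24$th
roots of unity, which is solved by counting monomials. The count gives the
optimal range $rg\geq 13$ in the non-prime case, and all $g\geq 21$ in the
prime case. It also gives the sharp bounds in low genus from which the
classification of non-prime Fano threefolds follows.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A smooth nondegenerate complex variety $X\subsetneq\PP^M$ is
\emph{extendable} if it is a hyperplane section of a variety
$W\subset\PP^{M+1}$ that is smooth along $X$ and is not a cone. We put
$\alpha(X)=h^0(N_{X/\PP^M}(-1))-M-1$.
\end{definition}

The standard criterion for non-extendability is due to Zak and L'vovsky.

\begin{theorem}[\cite{Zak91}, \cite{Lvo92}]\label{ZL}
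If $X$ is not a quadric and $\alpha(X)\leq 0$, then $X$ is not extendable.
\end{theorem}

For general $K3$ surfaces, extendability was settled by Ciliberto, Lopez and
Miranda \cite{CLM93}, \cite{CLM98} by means of Gaussian maps. Several other
approaches are now available. Bangere and Mukherjee \cite{BM25} degenerate
the surface to a double structure on a Hirzebruch surface and estimate the
cohomology of its normal bundle. Mukherjee \cite{M26} extends their method to
the remaining prime genera. In the non-prime case one can also pass to the
primitive embedding and use that its ideal is generated by quadrics with
linear syzygies (see \cite{K20} and \cite[\S 3]{DS21}). That route rests on
theorems about the Clifford index and the syzygies of the curve sections, and
it needs separate arguments for $g\leq 6$. A geometric treatment through
projective models is given in \cite{CD20}.

\smallskip

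In this article we prove the main theorem of \cite{BM25} by one computation on
the elliptic $K3$ surface
\[
X_0:\quad y^2=x^3-3x+2t^{12}.
\]
The numbers in question are bounded by $h^1$ of twists of the cotangent
bundle. On $X_0$ this $h^1$ is in turn bounded by the failure of the $24$
nodes of the fibers to impose independent conditions on a linear system. The
equation is chosen so that the nodes are the points
$(t,x,y)=(\zeta,\zeta^{12},0)$ with $\zeta^{24}=1$. The monomials $t^i$ and
$xt^j$ then restrict to characters of a cyclic group, and we only have to
count them. Besides Theorem~\ref{ZL}, the proof uses only textbook results:
Weierstrass models, Kawamata--Viehweg vanishing, and the irreducibility of the
moduli space of polarized $K3$ surfaces.

\smallskip

To state the results, fix $r\geq 1$ and $g\geq 3$, and put $M=1+r^2(g-1)$. We
write $\HH_{r,g}$ for the Hilbert scheme of $K3$ surfaces $X\subset\PP^M$ of
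index $r$ and genus $g$ (see Definition~\ref{def:H}).

\begin{theorem}[see \S\ref{higher}]\label{main}
Let $X\subset\PP^M$ be a general member of $\HH_{r,g}$.
\begin{enumerate}
\item If $r\geq 2$ and $rg\geq 13$, then $\alpha(X)=0$ and $X$ is not
extendable.
\item If $r=1$ and $g\geq 21$, then $\alpha(X)=0$ and $X$ is not extendable.
\item If $rg\geq 7$, then $H^0(N_{X/\PP^M}(-2))=0$. If $rg=6$, then
$h^0(N_{X/\PP^M}(-2))\leq 1$.
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 1.3]{BM25}. The condition in (1) is the
union of the four ranges $(r\geq5,\,g\geq3)$, $(r=4,\,g\geq4)$,
$(r=3,\,g\geq5)$ and $(r=2,\,g\geq7)$ given there. The five progressions of
prime genera listed there all lie in the range $g\geq 21$, and (3) is stated
there for $r\geq 2$. The conclusion of (2) is also known for $g=11$ and
$13\leq g\leq 20$ (see \cite{CLM93}, \cite{M26}). Those genera are not part of
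the theorem of \cite{BM25}, and our argument does not reach them.

The same computation is sharp in all remaining non-prime cases. Set
\[
\delta(n)=\max(13-n,\,0)+\max(9-n,\,0).
\]

\begin{theorem}[see \S\ref{lower}]\label{low}
If $r\geq 2$ and $X$ is general in $\HH_{r,g}$, then $\alpha(X)=\delta(rg)$.
The nonzero values are
\[
\begin{array}{c|ccccccc}
(r,g)&(2,3)&(2,4)&(2,5)&(2,6)&(3,3)&(3,4)&(4,3)\\ \hline
\alpha(X)&10&6&3&1&4&1&1
\end{array}
\]
\end{theorem}

This is \cite[Theorem 1.4]{BM25}, with equality also for $(3,3)$, in agreement
with \cite{CLM98} and \cite{K20}. In Section~\ref{fano} we recall how the
classification of non-prime Fano threefolds follows.

\smallskip

The work closest to ours is Totaro's study of Bott vanishing
\cite[\S 6]{Tot20} (see also \cite{W21}). The reduction of
$H^1(\Omega^1\otimes L)$ to interpolation at the singular points of the fibers
is his. He also determines when this group vanishes for $L$ of degree one on
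the fibers, so Theorem~\ref{main}(2) should be credited to him; we include the
proof. For higher fiber degree, his vanishing results on elliptic surfaces
require $L^2$ to be large. What we add is the choice of $X_0$, and the
observation that for multiples of a polarization of fiber degree one, the
single extra function $x$ already gives the optimal answer for every $r\geq2$
and $g\geq 3$. Specialization to an elliptic $K3$ surface with a section is
itself a familiar device, used for instance in \cite{BL00}.

\section{Preliminaries on specialization of $K3$ surfaces to an elliptic
surface}

\begin{definition}\label{def:H}
Let $\KK_g$ be the moduli stack of pairs $(X,B)$, where $X$ is a smooth $K3$
surface and $B$ is a primitive ample line bundle with $B^2=2g-2$. The Hilbert
scheme $\HH_{r,g}$ parametrizes the images $X\subset\PP^M$ under $|rB|$ of the
pairs for which $B$ is very ample. These surfaces are called \emph{prime} if
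$r=1$ and \emph{non-prime} otherwise.
\end{definition}

The stack $\KK_g$ is irreducible \cite[Corollary 6.4.4]{Huy16}, and
$\HH_{r,g}$ is a $\mathrm{PGL}_{M+1}$-bundle over a dense open part of it.
Hence, by semicontinuity, for each integer $a$ and \emph{any}
$(X_0,B_0)\in\KK_g$, a general member of $\HH_{r,g}$ satisfies
\begin{equation}\label{semi}
h^1(\Omega^1_X(aB))\leq h^1(\Omega^1_{X_0}(aB_0)).
\end{equation}
Here $B_0$ need not be very ample, or even base point free. The following
standard lemma (compare \cite[Lemma 3.5]{DS21}) relates these intrinsic
numbers to the normal bundle.

\begin{lemma}\label{normal}
Let $X\subset\PP^N$ be a $K3$ surface embedded by a complete linear series
$|H|$. Then
\[
\alpha(X)=h^1(\Omega^1_X(H)),\qquad
h^0(N_{X/\PP^N}(-k))\leq h^1(\Omega^1_X(kH))\quad\text{for } k\geq 2.
\]
\end{lemma}

\begin{proof}
Put $E=T_{\PP^N}|_X$. For $k\geq 1$, consider the Euler sequence
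\[
0\to\OO_X(-k)\to H^0(H)^\vee\otimes\OO_X(1-k)\to E(-k)\to 0.
\]
Since $H^0(\OO_X(-k))=H^1(\OO_X(-k))=0$, we get $h^0(E(-1))=N+1$, and
$h^0(E(-k))=0$ for $k\geq2$. Moreover $H^1(E(-1))=0$, because $H^1(\OO_X)=0$
and the map $H^2(\OO_X(-1))\to H^0(H)^\vee\otimes H^2(\OO_X)$ is the
isomorphism of Serre duality. As $X$ has no nonzero vector fields, the normal
sequence gives
\[
0\to H^0(E(-k))\to H^0(N_{X/\PP^N}(-k))\to H^1(T_X(-k))\to H^1(E(-k)).
\]
The lemma follows, since $H^1(T_X(-k))$ is dual to $H^1(\Omega^1_X(kH))$.
\end{proof}

From now on $X_0\to\PP^1$ is the Weierstrass fibration
\begin{equation}\label{W}
y^2=x^3-3x+2t^{12},
\end{equation}
where $t$ is the coordinate on $\PP^1$, and the coefficients $-3$ and
$2t^{12}$ are regarded as sections of $\OO_{\PP^1}(8)$ and $\OO_{\PP^1}(12)$.
Near $t=\infty$, in the coordinates $u=1/t$, $x'=x/t^4$, $y'=y/t^6$, the
equation reads $y'^2=x'^3-3u^8x'+2$. Let $S$ be the zero section and let $F$
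be the fiber over $t=\infty$, which is smooth. The function $t$ has polar
divisor $F$, and $x$ has polar divisor $2S+4F$.

\begin{lemma}\label{surface}
\begin{enumerate}
\item $X_0$ is a smooth $K3$ surface. The zero scheme of
$dt\in H^0(\Omega^1_{X_0}(2F))$ is the reduced set
\[
Z=\{(t,x,y)=(\zeta,\zeta^{12},0)\ :\ \zeta^{24}=1\}.
\]
\item For $a\geq 1$, the divisor $aS+mF$ is nef and big if $m\geq 2a$, and
ample if $m>2a$. In particular $(X_0,S+gF)\in\KK_g$ for every $g\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibration is smooth along $S\cup F$. Elsewhere, the singular points of
the fibers are given by $y=x^2-1=0$. At such a point \eqref{W} becomes
$x=t^{12}$, so these points form the set $Z$. Differentiating \eqref{W} gives
\[
24t^{11}\,dt=2y\,dy-3(x^2-1)\,dx.
\]
Since $t\neq0$ on $Z$, the surface is smooth there too, with local coordinates
$x,y$. The zero scheme of $dt$ is defined by $y=x^2-1=0$, so it is reduced.
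Finally, a smooth Weierstrass surface over $\PP^1$ with coefficients of
degrees $8$ and $12$ is a $K3$ surface \cite[Chapter 11, \S2]{Huy16}.

(2) We have $S^2=-2$, $S\cdot F=1$ and $F^2=0$. Thus $(aS+mF)\cdot S=m-2a$ and
$(aS+mF)^2=2a(m-a)$. An irreducible curve $C\neq S$ has $C\cdot S\geq0$ and
$C\cdot F\geq0$. These are not both zero, because every fiber is an
irreducible cubic meeting $S$. This gives the first assertion, using Nakai's
criterion for ampleness. The class $S+gF$ has square $2g-2$, and it is
primitive because it has degree one on $F$.
\end{proof}

\section{Extendability of general $K3$ surfaces via roots of unity}

All our upper bounds come from the next proposition.

\begin{proposition}\label{key}
Let $g\geq3$ and $B_0=S+gF$.
\begin{enumerate}
\item If $a\geq 2$, then $h^1(\Omega^1_{X_0}(aB_0))\leq\delta(ag)$.
\item If $g\geq 21$, then $h^1(\Omega^1_{X_0}(B_0))=0$.
\end{enumerate}
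\end{proposition}

\begin{proof}
In case (2) put $a=1$. Let $n=ag$ and $L=aB_0=aS+nF$. Since $K_{X_0}$ is
trivial, the Koszul complex of $dt$, twisted by $L-2F$, is an exact sequence
\[
0\to\OO_{X_0}(L-2F)\to\Omega^1_{X_0}(L)\to\mathcal{I}_Z(L+2F)\to0.
\]
In both cases $n-2\geq 2a$. So $L-2F$ and $L+2F$ are nef and big by
Lemma~\ref{surface}, and $H^1(L\pm2F)=0$ by Kawamata--Viehweg vanishing.
Therefore
\[
h^1(\Omega^1_{X_0}(L))\leq h^1(\mathcal{I}_Z(L+2F))
=24-\operatorname{rank}(\mathrm{ev}),
\]
where $\mathrm{ev}\colon H^0(aS+(n+2)F)\to\mathbb{C}^Z$ evaluates rational
functions at the points of $Z$. (Note that $Z$ is disjoint from $S\cup F$.)

We use $t$ to identify $Z$ with the group of $24$th roots of unity. The
characters $\chi_i(\zeta)=\zeta^i$, for $0\leq i\leq 23$, form a basis of
$\mathbb{C}^Z$. The space $H^0(aS+(n+2)F)$ contains the functions $t^i$ for
$0\leq i\leq n+2$. If $a\geq 2$, it also contains $xt^j$ for $0\leq j\leq n-2$.
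Since $x=t^{12}$ on $Z$,
\[
\mathrm{ev}(t^i)=\chi_i,\qquad \mathrm{ev}(xt^j)=\chi_{12+j}.
\]
In case (2) we have $n+2\geq 23$, so the $t^i$ give all $24$ characters. In
case (1) the functions with $i,j\leq 11$ give distinct characters, so
\[
\operatorname{rank}(\mathrm{ev})\geq\min(n+3,12)+\min(n-1,12)=24-\delta(n).
\qedhere
\]
\end{proof}

\subsection{$K3$ surfaces of higher genus}\label{higher}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{normal} for $H=rB$ with \eqref{semi} and
Proposition~\ref{key}. This gives $\alpha(X)=0$ if $r=1$ and $g\geq21$. It
also gives
\begin{equation}\label{bounds}
0\leq\alpha(X)\leq\delta(rg)\quad\text{for } r\geq2,\qquad
h^0(N_{X/\PP^M}(-k))\leq\delta(krg)\quad\text{for } k\geq 2,\ r\geq 1.
\end{equation}
Now $\delta(n)=0$ for $n\geq13$, and $\delta(12)=1$. This proves the
cohomological assertions, and non-extendability follows from
Theorem~\ref{ZL}.
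\end{proof}

\subsection{Non-prime $K3$ surfaces of lower genus}\label{lower}

The classical projective models are needed only to see that the bound on
$\alpha(X)$ in \eqref{bounds} is attained.

\begin{proof}[Proof of Theorem~\ref{low}]
By \eqref{bounds}, it remains to show that $\alpha(X)\geq\delta(rg)$ in the
seven cases of the table. Let $N$ be the normal bundle of the embedding
$X\subset\PP^g$ given by $|B|$. Applying Lemma~\ref{normal} to both
embeddings, we get
\[
\alpha(X)=h^1(\Omega_X^1(rB))\geq h^0(N(-rB)).
\]
For $g=3,4,5$, the general $X\subset\PP^g$ is a complete intersection of type
$(4)$, $(2,3)$, $(2,2,2)$ respectively. So $N$ is $\OO_X(4B)$,
$\OO_X(2B)\oplus\OO_X(3B)$, $\OO_X(2B)^{\oplus3}$ respectively. Hence
$h^0(N(-rB))$ equals $10,4,1$ for $g=3$ and $r=2,3,4$. It equals $6,1$ for
$g=4$ and $r=2,3$, and it equals $3$ for $g=5$ and $r=2$. For $g=6$, the
general $X$ is a quadric section of a quintic del Pezzo threefold in $\PP^6$
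\cite{Muk88}. Thus $\OO_X(2B)\subset N$ and $h^0(N(-2B))\geq1$.
\end{proof}

\section{Non-prime Fano threefolds and Mukai varieties of Picard rank
one}\label{fano}

For completeness we derive the classification from \eqref{bounds}. The method
of this section is that of \cite{CLM93} and \cite{CLM98}, in the form used in
\cite{BM25}.

\begin{definition}
Consider the smooth anticanonically embedded Fano threefolds
$V\subset\PP^{M+1}$ of Picard rank one, index $r$ and degree $r^2(2g-2)$. Let
$\VV_{r,g,1}$ be the closure of their locus in the Hilbert scheme. Fix a
hyperplane $\PP^M$ and a point outside it, and let $C(X)$ denote the cone over
$X\subset\PP^M$ with that vertex. Let $p$ be the map $V\mapsto V\cap\PP^M$,
defined where this section lies in $\HH_{r,g}$. Let $G$ be the group of
projectivities fixing $\PP^M$ pointwise; it is connected of dimension $M+2$.
\end{definition}

We use two facts from deformation theory.
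\begin{enumerate}
\item[(A)] Each irreducible component of $\VV_{r,g,1}$ dominates $\HH_{r,g}$
under $p$ (\cite{Bea04}, \cite[Lemma 3.7]{CLM98}).
\item[(B)] If $V\in\VV_{r,g,1}$ is smooth and $X=p(V)$, then the closure of
the orbit $G\cdot V$ contains $C(X)$. The tangent space to the Hilbert scheme
at $C(X)$ is $\bigoplus_{k\geq0}H^0(N_{X/\PP^M}(-k))$, and $dp$ is the
projection to the summand $k=0$ (\cite{Pin74}, \cite{CLM93}).
\end{enumerate}

The table lists the classical families \cite{IP99}. Each sweeps out a locus of
dimension $\dim\mathrm{PGL}_{M+2}+m$ in the Hilbert scheme, where $m$ is the
number of moduli minus the dimension of the automorphism group.
\[
\begin{array}{c|c|l|r}
(r,g)&M&V&m\\ \hline
(2,3)&9&\text{quartic double solid}&34-15=19\\
(2,4)&13&\text{cubic in }\PP^4&34-24=10\\
(2,5)&17&\text{intersection of two quadrics in }\PP^5&38-35=3\\
(2,6)&21&\text{linear section of }\mathrm{Gr}(2,5)&21-24=-3\\
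(3,4)&28&\text{quadric in }\PP^4&14-24=-10\\
(4,3)&33&\PP^3&-15
\end{array}
\]

\begin{theorem}
Let $r\geq2$ and $g\geq3$.
\begin{enumerate}
\item $\VV_{r,g,1}$ is empty unless $(r,g)$ appears in the table.
\item If $(r,g)$ appears in the table, then $\VV_{r,g,1}$ is irreducible and
the listed family is dense in it. The general fiber of $p$ on $\VV_{r,g,1}$ is
irreducible. If $rg=12$, the smooth threefolds in this fiber are projectively
equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\VV_{r,g,1}$ is nonempty, a general $X\in\HH_{r,g}$ is extendable by
(A). Hence $rg\leq12$ by Theorem~\ref{main}. The pair $(3,3)$ is excluded
because $r^3=27$ does not divide the degree $36$.

(2) Let $X\in\HH_{r,g}$ be general. By (A) and (B), every component of
$\VV_{r,g,1}$ contains $C(X)$. We have $h^0(N_{X/\PP^M})=(M+1)^2+18$. By
\eqref{bounds}, the summand $k=3$ in (B) vanishes, and hence so do all later
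ones. So the tangent space at $C(X)$ has dimension at most
\[
(M+1)^2+18+(M+1)+\delta(rg)+\delta(2rg)
=\dim\mathrm{PGL}_{M+2}+17-M+\delta(rg)+\delta(2rg).
\]
In each row of the table, $17-M+\delta(rg)+\delta(2rg)=m$. The Hilbert scheme
is therefore smooth at $C(X)$, and its only component through $C(X)$ is the
closure of the listed family.

By (B), $p$ is then smooth at $C(X)$, so $C(X)$ lies on only one component of
the fiber over $X$. Every component of this fiber is $G$-invariant and, as $X$
is general, contains smooth threefolds. So every component contains $C(X)$,
and the fiber is irreducible. If $rg=12$, its dimension is
$M+1+\delta(12)=\dim G$. A smooth $V$ in the fiber has finite stabilizer in
$G$, because $H^0(T_V(-1))=H^0(\Omega_V^2)=0$. Each such $V$ therefore has an
open orbit in the fiber, and there is only one open orbit.
\end{proof}

\begin{remark}
Non-prime Mukai varieties of dimension $n\geq4$ need no further computation.
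They have index $r(n-2)$ with $r\geq2$. By \cite{KO73}, a Fano $n$-fold of
index at least $n$ is either a quadric, of index $n$, or $\PP^n$, of index
$n+1$. This leaves only the quadric fourfold and $\PP^5$, both with
$(r,g)=(2,5)$.
\end{remark}

\end{document}
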